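\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Boundary regularity of Sobolev isometric immersions]
{Boundary regularity of Sobolev isometric immersions of arbitrary dimension and co-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $W^{2,p}$ isometric immersions of a bounded $C^{1,\gamma}$ domain of $\R^n$ into $\R^{n+k}$, $k<n$, are $C^1$ up to the boundary if $p\ge k+1+\frac{n-k-1}{1+\gamma}$. This exponent is optimal for all $n$, $k$ and $\gamma$, and so is the modulus of continuity that we obtain for the gradient. On every bounded smooth domain the threshold is exactly $(n+k+1)/2$. We also prove that $W^{2,n}$ solutions of $\det D^2u=0$ are $C^1$ up to the boundary in every dimension.
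\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

A smooth isometric immersion of a flat domain in low co-dimension is ruled by planes along which its gradient does not change \cite{HN}. By the Nash--Kuiper theorem, nothing of the kind holds for $C^1$ immersions. In Sobolev spaces the ruled structure survives, and it forces more regularity than the embedding theorems provide. This was shown by Pakzad \cite{P} for $W^{2,2}$ surfaces and by Liu and Pakzad \cite{LP} for $W^{2,2}$ hypersurfaces, where the interior regularity is $C^{1,1/2}$. For later work on planar domains in fractional spaces see \cite{LPS}.

Jerrard and Pakzad treated arbitrary co-dimension. A $C^1$ map $U$ on an open set $\Omega\subset\R^n$ is called \emph{$(n-k)$-developable} if there are open sets $\emptyset=\Omega_{-1}\subset\Omega_0\subset\dots\subset\Omega_k=\Omega$ with the following property. Each $x\in\Omega_j\setminus\Omega_{j-1}$ lies in an affine $(n-j)$-plane $\mathbb P$ such that $DU$ is constant on the component of $\mathbb P\cap\Omega_j$ containing $x$.

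\begin{theorem}[{\cite[Theorems 3 and 4]{JP}}]\label{T.JP}
Let $\Omega\subset\R^n$ be bounded and open, $1\le k<n$ and $p\ge\min\{2k,n\}$. Every isometric immersion $U\in W^{2,p}_{loc}(\Omega;\R^{n+k})$ belongs to $C^1(\Omega)$ and is $(n-k)$-developable. The same holds for every $u\in W^{2,p}_{loc}(\Omega)$ with $\operatorname{rank}D^2u\le k$ a.e.
\end{theorem}

These are interior statements. The only boundary result we know is the following planar theorem of M\"uller and Pakzad.

\begin{theorem}[\cite{MP}]\label{T.MP}
Let $\Omega\subset\R^2$ be a bounded $C^{1,\gamma}$ domain. Isometric immersions in $W^{2,2}(\Omega;\R^3)$, and solutions $u\in W^{2,2}(\Omega)$ of $\det D^2u=0$, are $C^1$ up to the boundary.
\end{theorem}

For $n\ge3$, $W^{2,2}$ hypersurfaces need not be $C^1$ up to the boundary, even on a ball; see Example \ref{ex1}. The purpose of this paper is to determine exactly when the statement of Theorem \ref{T.JP} on isometric immersions holds up to the boundary.

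\subsection{Main results}

Let $1\le k<n$ and $0<\gamma\le1$. For $p<\infty$ and small $r>0$ put
\begin{equation}\label{d}
d:=k+1+\frac{n-k-1}{1+\gamma},\qquad
\mu(r):=\begin{cases} r^{1-d/p}&\text{if }p>d,\\ \big(\log\frac1r\big)^{-1/p}&\text{if }p=d.\end{cases}
\end{equation}
Note that $k+1\le d\le n$, and that $d<n$ unless $k=n-1$.

\begin{theorem}\label{T.main}
Let $\Omega\subset\R^n$ be a bounded $C^{1,\gamma}$ domain and $d\le p<\infty$. Every isometric immersion $U\in W^{2,p}(\Omega;\R^{n+k})$ belongs to $C^1(\overline\Omega)$ and is $(n-k)$-developable. Moreover
\begin{equation}\label{main}
|DU(x)-DU(y)|\le C\,\|D^2U\|_{L^p(\Omega)}\;\mu(|x-y|)
\end{equation}
for all $x,y\in\overline\Omega$ with $|x-y|\le c$. The constants $C,c>0$ depend only on $n,k,p,\gamma$ and $\Omega$.
\end{theorem}

Neither the range of $p$ nor the modulus can be improved.

\begin{theorem}\label{T.sharp}
For all $1\le k<n$ and $0<\gamma\le1$ there is a bounded convex $C^{1,\gamma}$ domain $\Omega\subset\R^n$, which is a ball if $\gamma=1$, with the following properties.
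\begin{itemize}
\item[(i)] There is a smooth isometric immersion $U:\Omega\to\R^{n+k}$ that lies in $W^{2,p}(\Omega)$ for all $p<d$ and whose gradient has no limit at some boundary point. If $\gamma=1$, such an immersion exists on every bounded $C^{1,1}$ domain.
\item[(ii)] Let $d\le p<\infty$, and let $\omega>0$ be nondecreasing with $\omega(r)=o(\mu(r))$ as $r\to0$. Then there is an isometric immersion $U\in W^{2,p}(\Omega;\R^{n+k})$ with
\[
\sup_{x\ne y}\frac{|DU(x)-DU(y)|}{\omega(|x-y|)}=\infty .
\]
\end{itemize}
\end{theorem}

In particular, on any bounded $C^{1,1}$ domain,
\[
\text{all $W^{2,p}$ isometric immersions into $\R^{n+k}$ are in $C^1(\overline\Omega)$}
\iff p\ge\frac{n+k+1}2 .
\]

The last theorem extends the scalar part of Theorem \ref{T.MP} to all dimensions.

\begin{theorem}\label{T.MA}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded $C^{1,\gamma}$ domain. If $u\in W^{2,n}(\Omega)$ and $\det D^2u=0$ a.e., then $u\in C^1(\overline\Omega)$, and $Du$ satisfies \eqref{main} with $p=d=n$.
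\end{theorem}

This is optimal too. Indeed, the components of an isometric immersion of co-dimension $n-1$ solve the equation \cite[Proposition 2.1]{JP}, so Theorem \ref{T.sharp} applies with $d=n$.

\begin{remark}
Since $d$ can be smaller than $\min\{2k,n\}$, we cannot take the interior regularity from Theorem \ref{T.JP}. We derive it along the way: $U\in C^{1,1-k/p}_{loc}$ for $p\ge k+1$. This modulus is also optimal, by Remark \ref{R.int}. We do not treat interior regularity for $p<k+1$. Nor do we determine the optimal exponents for scalar functions with $\operatorname{rank}D^2u\le k<n-1$.
\end{remark}

\subsection{Some examples}

\begin{example}\label{ex1}
Let $(\rho,\theta)$ be polar coordinates in the $(x_1,x_2)$-plane. Consider the cone from \cite{LP},
\[
U=\Big(\tfrac\rho2\cos2\theta,\ \tfrac\rho2\sin2\theta,\ \tfrac{\sqrt3}2\rho,\ x_3,\dots,x_n\Big),
\]
on the unit ball centered at $e_1$. The singular set $\{\rho=0\}$ meets the closed ball only at the origin, where $DU$ has no limit. Since $|D^2U|\simeq1/\rho$ and $x_3^2+\dots+x_n^2<2\rho$ on the ball, $U\in W^{2,p}$ for all $p<(n+2)/2$.
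\end{example}

\begin{example}
As $\gamma\to0$ we have $d\to n$, but the endpoint is lost for $C^1$ domains. Take a $C^1$ domain in $\{0<x_n<1/10\}$ that coincides near the origin with $\{|x'|<x_n\log\log(1/x_n)\}$ and touches $\{x_n=0\}$ only there. Let $U(x)=(x',\beta(x_n))$, where $\beta$ is a unit speed plane curve with tangent angle $\log\log(1/x_n)$. Then $U\in W^{2,n}$, and $DU$ has no limit at the origin.
\end{example}

\subsection{Notation and outline of the proofs}

We write
\[
l=n-k,\qquad \alpha=1-\frac kp,\qquad \sigma=\frac\gamma{1+\gamma}.
\]
Isometric immersions are locally Lipschitz, and we use their continuous representatives. Statements from \cite{JP} are numbered as in the arXiv version.

In Section \ref{S.leaves} we study the convex sets on which $U$ preserves distances. A failure to preserve distances near one point of such a set propagates along a straight tube around it. This gives a pointwise Morrey inequality whose constant improves with the $l$-dimensional size of the set.

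In Section \ref{S.bdry} we measure this size at distance $t$ from the boundary. It is at least of order $t^{1/(1+\gamma)}$ in $l-1$ directions and of order $t$ in one more, which produces the exponent $d$. The critical case $p=d$ requires a dichotomy. Either the last direction is longer too, and the estimate improves, or the set contains a segment leading away from the boundary, along which $DU$ is constant.

Section \ref{S.MA} proves Theorem \ref{T.MA}. Like the planar argument of \cite{MP}, it exploits the length of rulings near the boundary. The examples for Theorem \ref{T.sharp} are built in Section \ref{S.sharp}.

\section{Estimates along leaves}\label{S.leaves}

In this section $k+1\le p<\infty$, and $U\in W^{2,p}_{loc}(\Omega;\R^{n+k})$ is an isometric immersion. We use one result from \cite{JP}, namely Propositions 2.1, 4.1 and 5.1 there combined. It says that $U$ is $(n-k)$-developable in a weak sense: the definition above holds for the precise representative of $DU$, with ``constant'' replaced by ``$\mathcal H^{n-j}$-a.e.\ constant''.

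The constant is a Lebesgue value of $DU$, hence a linear isometry. By mollification, it is the derivative of $U$ along the corresponding plane. Therefore
\begin{equation}\label{R}
\text{each $x\in\Omega$ is the center of an $l$-disc on which $U$ preserves distances.}
\end{equation}

Let $G\subset\Omega$ be bounded, open and convex. Then $U$ extends to a $1$-Lipschitz map on $\overline G$, and there
\[
\delta(x,y):=|x-y|^2-|U(x)-U(y)|^2\ge0 .
\]
If $m$ is the midpoint of $[x,y]$, the parallelogram law gives
\begin{equation}\label{par}
\delta(x,y)=2\delta(x,m)+2\delta(m,y)+|U(x)-2U(m)+U(y)|^2 .
\end{equation}
Following Ciosmak \cite{C}, we call a maximal subset of $\overline G$ on which $U$ preserves distances a \emph{leaf}. Every subset on which $U$ preserves distances is contained in a leaf.

\begin{proposition}\label{P.leaf}
The map $U$ belongs to $C^{1,\alpha}_{loc}(\Omega)$ and is $(n-k)$-developable. Moreover, let $K\subset\overline G$ be a leaf.
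\begin{itemize}
\item[(a)] $DU$ is constant on $K\cap G$.
\item[(b)] Suppose that $B_R(x)\subset G$ and $x+E\subset K$, where $E$ is an $l$-dimensional ellipsoid centered at $0$ with semi-axes $a_1\ge\dots\ge a_l\ge R$. Put
\[
N:=x+\tfrac12E+B_{R/2}\subset G,\qquad A:=(a_1\cdots a_l)^{-1/p}\|D^2U\|_{L^p(N)}.
\]
Then for $|h|\le R/8$,
\[
|U(x+h)-U(x)-DU(x)h|\le C(n,k,p)\,A\,|h|^{1+\alpha}.
\]
\end{itemize}
\end{proposition}

We need two lemmas. Part (i) of the first is a standard property of $1$-Lipschitz maps; compare \cite{C}.

\begin{lemma}\label{L.leaf}
Let $K$ be a leaf.
\begin{itemize}
\item[(i)] $K$ is compact and convex, and $\delta(\cdot,y)$ is affine on $K$ for each $y\in\overline G$.
\item[(ii)] Let $x\in K\cap G$, and let $\Sigma$ be a $(k+1)$-dimensional linear subspace. Then $x$ is a convex combination $\sum_{i=1}^{k+2}\lambda_iz_i$ of points $z_i\in K\cap\partial G\cap(x+\Sigma)$, and $x\pm\lambda_i(z_i-x)\in K$ for every $i$.
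\end{itemize}
\end{lemma}

\begin{proof}
{\bf 1}. If $\delta(x,z)=0$, equality in the triangle inequality shows that $U$ is an affine isometry on $[x,z]$. On any convex set where $U$ is an affine isometry, the quadratic terms of $\delta(\cdot,y)$ cancel, so $\delta(\cdot,y)$ is affine. Hence for $x,z,y\in K$ it vanishes on $[x,z]$, and maximality gives $[x,z]\subset K$. This and continuity prove (i).

{\bf 2}. Let $z\in K\cap G$, and let $D\subset G$ be a disc centered at $z$ as in \eqref{R}. For $y\in K$, the function $\delta(\cdot,y)$ is affine and nonnegative on $D$ and vanishes at the center. So it vanishes on $D$, and $D\subset K$ by maximality.

If also $z\in x+\Sigma$, then $D\cap(x+\Sigma)$ contains a segment centered at $z$, because $l+k+1>n$. Thus all extreme points of $K\cap(x+\Sigma)$ lie on $\partial G$, and the representation of $x$ follows from the theorems of Minkowski and Carath\'eodory. Finally, $x+\lambda_i(z_i-x)\in[x,z_i]$ and $x-\lambda_i(z_i-x)=\lambda_ix+\sum_{j\ne i}\lambda_jz_j\in K$.
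\end{proof}

To produce ellipsoids in $K$, we apply John's theorem to the symmetric convex set $S:=\{v:x\pm v\in K\}$. It gives a centered, possibly degenerate, ellipsoid $\tilde E$ with $\tilde E\subset S\subset\sqrt n\,\tilde E$. Let $a_1\ge\dots\ge a_n\ge0$ be its semi-axes, and let $E$ be its section by the span of the first $l$ axes. By considering the span of the last $k+1$, respectively $k+2$, axes we obtain:
\begin{itemize}
\item[(J1)] If every $(k+1)$-dimensional subspace contains a vector of $S$ of length at least $\rho$, then $a_l\ge\rho/\sqrt n$.
\item[(J2)] If $l\ge2$ and this holds for every $(k+1)$-dimensional subspace of some fixed hyperplane, then $a_{l-1}\ge\rho/\sqrt n$.
\end{itemize}

\begin{lemma}\label{L.defect}
In the situation of Proposition \ref{P.leaf}(b), $\delta(x,x+h)^{1/2}\le CA|h|^{1+\alpha}$ for $|h|\le R/8$.
\end{lemma}

\begin{proof}
{\bf 1}. For $q\in\overline G$, the function $\delta(\cdot,q)$ is affine and nonnegative on $x+E$. Hence
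\begin{equation}\label{harnack}
\tfrac12\delta(x,q)\le\delta(z,q)\le\tfrac32\delta(x,q)\qquad\text{for }z\in x+\tfrac12E .
\end{equation}
Let $W$ be the span of $E$, and write $h=h_1+h_2$ with $h_1\in W$ and $h_2\in W^\perp$. For $v\in\frac14E$ put
\[
z:=x-v+2h_1\in x+\tfrac12E,\qquad y:=x+v+2h_2 .
\]
The midpoint of $[z,y]$ is $x+h$. Using \eqref{harnack}, \eqref{par} and \eqref{harnack} again,
\begin{equation}\label{prop}
\delta(x,x+h)\le2\delta(z,x+h)\le\delta(z,y)\le3\,\delta(x+v,\,x+v+2h_2).
\end{equation}

{\bf 2}. For a.e.\ $v$, the restriction of $U$ to the $k$-disc $D_v:=x+v+(W^\perp\cap B_{R/2})$ is a $W^{2,p}$ isometric immersion. By Morrey's inequality in dimension $k$, its gradient has $\alpha$-H\"older seminorm at most $C\|D^2U\|_{L^p(D_v)}$. A unit speed $C^1$ curve $\beta$ on $[0,\rho]$ satisfies
\[
\rho^2-|\beta(\rho)-\beta(0)|^2=\frac12\int_0^\rho\!\!\int_0^\rho|\beta'(s)-\beta'(s')|^2\,ds\,ds' .
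\]
So the right side of \eqref{prop} is at most $C|h|^{2+2\alpha}\|D^2U\|^2_{L^p(D_v)}$. Raise this inequality to the power $p/2$ and average over $v\in\frac14E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P.leaf}]
{\bf 1}. Apply the above in a ball $B_\rho(x)\Subset\Omega$. In Lemma \ref{L.leaf}(ii) some $\lambda_i$ is at least $1/(k+2)$, so (J1) gives $a_l\ge c\rho$. By Lemma \ref{L.defect} and \eqref{par}, the second differences of $U$ with step $h$ are $O(|h|^{1+\alpha})$, locally uniformly in $\Omega$. This characterizes $C^{1,\alpha}_{loc}$; see \cite[Chapter V, \S4]{S}. Since $DU$ is continuous, weak developability becomes developability.

{\bf 2}. Let $Q(h):=U(x+h)-U(x)-DU(x)h$. By \eqref{par}, $|Q(h)-2Q(h/2)|\le\delta(x,x+h)^{1/2}$. Since $2^jQ(2^{-j}h)\to0$,
\[
|Q(h)|\le\sum_{j\ge0}2^j\delta(x,x+2^{-j}h)^{1/2}\le CA|h|^{1+\alpha}.
\]
This is (b).

{\bf 3}. Suppose that $x\in G$ and $x\pm v\in K$. Then $\delta(x+v,\cdot)\le2\delta(x,\cdot)$ by Lemma \ref{L.leaf}(i), and \eqref{par} gives
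\[
|U(x+v)-2U(x+\tfrac v2+h)+U(x+2h)|^2\le2\delta(x,x+2h)=o(|h|^2).
\]
Differentiating at $h=0$ we get $DU(x+v/2)=DU(x)$. If $K$ meets $G$, its relative interior lies in $G$, and we have shown that $DU$ is locally constant there. This set is connected and dense in $K$, so (a) follows.
\end{proof}

\section{Regularity up to the boundary}\label{S.bdry}

In this section we prove Theorem \ref{T.main}. In view of Proposition \ref{P.leaf} and compactness, it suffices to work near one boundary point.

After a rotation, $\Omega$ is given there by $t(y)>0$, where $t(y):=y_n-\varphi(y')$ and $\varphi\in C^{1,\gamma}$. We call $t$ the \emph{height}. Fix $\Lambda\ge1$ such that
\[
|\varphi(y')-\varphi(x')-D\varphi(x')(y'-x')|\le\tfrac\Lambda2|y'-x'|^{1+\gamma}.
\]
With a point $x$ we associate an affine function and a convex cap,
\begin{equation}\label{cap}
\begin{split}
\eta(y)&:=y_n-\varphi(x')-D\varphi(x')(y'-x'),\\
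G&:=\{y:\Lambda|y'-x'|^{1+\gamma}<\eta(y)<r_0\}.
\end{split}
\end{equation}
Both depend only on $x'$. We fix $r_0\le1$ small and consider only points $x$ close to the given boundary point, so that $t(x)\le r_0/2$ and all caps lie in the coordinate patch. Then
\begin{equation}\label{capprop}
\eta(x)=t(x),\qquad \tfrac12\eta\le t\le\tfrac32\eta\ \text{ on }\overline G,\qquad B_{ct(x)}(x)\subset G\subset\Omega .
\end{equation}
Every $z\in\partial G$ satisfies
\begin{equation}\label{far}
|z-x|\ge c\,\eta(z)^{1-\sigma}.
\end{equation}
On the lateral boundary this holds because $1-\sigma=1/(1+\gamma)$, and on the top because $\eta(z)-\eta(x)\ge r_0/2$.

Define
\[
H(x):=\max\{\eta(z):z\in\overline G,\ \delta(x,z)=0\}\in[t(x),r_0].
\]
By compactness, $H$ is upper semicontinuous on each vertical line. Let $e(\tau)$ be the $L^p$ norm of $D^2U$ on the part of the patch where $\tau/8\le t\le6\tau$.

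\begin{lemma}\label{L.whitney}
There is $c_0>0$ such that, if $t(x),t(y)\in[\tau,2\tau]$ and $|x-y|\le c_0\tau$, then
\[
|DU(x)-DU(y)|\le C\max\{H(x),H(y)\}^{\sigma/p}\;\tau^{1-d/p}\,e(\tau)\Big(\frac{|x-y|}\tau\Big)^{\alpha}.
\]
\end{lemma}

\begin{proof}
{\bf 1}. Let $K\subset\overline G$ be a leaf containing $x$. Given $\Sigma$, write $x=\sum\lambda_iz_i$ as in Lemma \ref{L.leaf}(ii). Then $t(x)=\sum\lambda_i\eta(z_i)$, so $\lambda_i\eta(z_i)\ge\tau/(k+2)$ for some $i$. For this $i$, \eqref{far} and $\eta(z_i)\le H(x)$ give
\[
\lambda_i|z_i-x|\ge c\lambda_i\eta(z_i)^{1-\sigma}\ge c\,\tau H(x)^{-\sigma}.
\]
If $\Sigma\subset\ker D\eta$, then $\eta(z_i)=t(x)$ for all $i$, and the same vector has length at least $c\tau^{1-\sigma}$.

By (J1) and (J2) we obtain an ellipsoid $E$ with $x+E\subset K$ and
\[
a_l\ge c\tau,\qquad a_1\cdots a_l\ge c\,\tau^{1+(l-1)(1-\sigma)}H(x)^{-\sigma}=c\,\tau^{d-k}H(x)^{-\sigma}.
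\]

{\bf 2}. Since $\eta\ge0$ on $x+E$, we have $\frac12t(x)\le\eta\le\frac32t(x)$ on $x+\frac12E$. Apply Proposition \ref{P.leaf}(b) with $R$ a small multiple of $\tau$. By \eqref{capprop}, the heights on $N$ lie in $[\tau/8,6\tau]$. Hence
\[
|U(x+h)-U(x)-DU(x)h|\le CH(x)^{\sigma/p}\tau^{-(d-k)/p}e(\tau)|h|^{1+\alpha}
\]
for $|h|\le c\tau$, and likewise at $y$. Comparing the two affine approximations on $B_{|x-y|}(x)$ proves the lemma, since $\alpha-(d-k)/p=1-d/p$.
\end{proof}

For $p>d$ we could now sum over dyadic heights. For $p=d$ this fails, since the numbers $e(2^{-j})$ are only $p$-summable. The factor $H^{\sigma/p}$ repairs the sum. For a large constant $C_1$, put
\[
\mathcal E(r)^p:=\int_{\{0<t<C_1r\}}\Big(\frac tr\Big)^{\sigma/4}|D^2U|^p\,dx ,
\]
the integral being taken in the patch.

\begin{lemma}\label{L.climb}
Let $p\ge d$. There is $r_1>0$ such that, if $r\le r_1$ and $t(x),\,t(y),\,|x-y|\le r$, then
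\[
|DU(x)-DU(y)|\le Cr^{1-d/p}\mathcal E(r).
\]
\end{lemma}

\begin{proof}
{\bf 1}. Suppose that $\tau:=t(x)<r$, and put $\vartheta:=(\tau/r)^{1/2}$. For small $r_1$ we have $\vartheta\ge16\tau$. We claim that there is a point $\hat x$ with
\begin{equation}\label{step}
\begin{gathered}
2\tau\le t(\hat x)\le6\tau,\qquad|\hat x-x|\le C\sqrt{r\tau},\\
|DU(\hat x)-DU(x)|\le C\vartheta^{\sigma/p}\tau^{1-d/p}e(\tau).
\end{gathered}
\end{equation}
If $H<\vartheta$ on the vertical segment $[x,x+\tau e_n]$, take $\hat x=x+\tau e_n$ and apply Lemma \ref{L.whitney} a bounded number of times.

Otherwise let $x^*$ be the lowest point of that segment at which $H\ge\vartheta$. By Lemma \ref{L.whitney} and the continuity of $DU$, the last inequality in \eqref{step} holds with $x^*$ in place of $\hat x$. Choose $z\in\overline G$ with $\delta(x^*,z)=0$ and $\eta(z)\ge\vartheta$. Let $\hat x$ be the point of $[x^*,z]$ where $\eta=4\tau$. It lies in $G$, on a leaf through $x^*$, so $DU(\hat x)=DU(x^*)$ by Proposition \ref{P.leaf}(a). Also
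\[
|\hat x-x^*|\le\frac{3\tau}{\vartheta-2\tau}\operatorname{diam}G\le C\sqrt{r\tau},
\]
and $t(\hat x)\in[2\tau,6\tau]$ by \eqref{capprop}. This proves the claim.

{\bf 2}. Iterate \eqref{step} until a point $\bar x$ with $r\le t(\bar x)\le6r$ is reached. The successive heights $\tau_m<r$ at least double at each step. Hence all points visited lie within $Cr$ of $x$, and the layers defining $e(\tau_m)$ have bounded overlap. By H\"older's inequality,
\begin{align*}
|DU(\bar x)-DU(x)|&\le Cr^{1-d/p}\sum_m\Big(\frac{\tau_m}r\Big)^{\sigma/(2p)}e(\tau_m)\\
&\le Cr^{1-d/p}\Big(\sum_m\Big(\frac{\tau_m}r\Big)^{\sigma/4}e(\tau_m)^p\Big)^{1/p}\le Cr^{1-d/p}\mathcal E(r).
\end{align*}

{\bf 3}. Construct $\bar y$ from $y$ in the same way. The points $\bar x$ and $\bar y$ are joined by a path of length at most $Cr$ on which $r\le t\le6r$. A bounded number of applications of Lemma \ref{L.whitney}, with $H\le1$, gives $|DU(\bar x)-DU(\bar y)|\le Cr^{1-d/p}\mathcal E(r)$.
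\end{proof}

\begin{proof}[Proof of Theorem \ref{T.main}]
Put $\rho:=|x-y|$, $\tau:=\min\{t(x),t(y)\}$ and $\mathcal M:=\|D^2U\|_{L^p(\Omega)}$. We have $\mathcal E(r)\le C\mathcal M$, and Fubini's theorem gives
\begin{equation}\label{dini}
\int_0^{r_1}\mathcal E(r)^p\,\frac{dr}r\le C\mathcal M^p .
\end{equation}

Let $p>d$. If $\rho$ is less than a small multiple of $\tau$, then \eqref{main} follows from Lemma \ref{L.whitney}, because $\alpha>1-d/p$. Otherwise it follows from Lemma \ref{L.climb} with $r=C\rho$.

Let $p=d$, and let $\rho$ be small. If $\tau\ge\sqrt\rho$, Lemma \ref{L.whitney} gives the bound $C\mathcal M\rho^{\alpha/2}$. If $\tau<\sqrt\rho$, Lemma \ref{L.climb} applies for every $r\in[2\sqrt\rho,r_1]$. Integrating and using \eqref{dini},
\[
|DU(x)-DU(y)|^p\log\frac{r_1}{2\sqrt\rho}\le C\mathcal M^p .
\]
So \eqref{main} holds in $\Omega$ in both cases, and $DU$ extends continuously to $\overline\Omega$.
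\end{proof}

\section{The degenerate Monge--Amp\`ere equation}\label{S.MA}

\begin{proof}[Proof of Theorem \ref{T.MA}]
By Theorem \ref{T.JP} with $k=n-1$, the map $w:=Du$ is continuous in $\Omega$, and every point is the center of a segment on which $w$ is constant. Put $\mathcal M:=\|Dw\|_{L^n(\Omega)}$.

{\bf 1}. We claim that each $x\in\Omega$ lies in a continuum $Z_x\subset\Omega$ on which $w$ is constant and which reaches distance $c\operatorname{dist}(x,\partial\Omega)^{1-\sigma}$ from $x$.

Near the boundary we use the cap \eqref{cap}. Let $Z_x$ be the component of $x$ in the compact set
\[
\{y\in\overline G:\ \eta(y)\ge t(x)/2,\ w(y)=w(x)\}.
\]
Let $z$ maximize the strictly convex function $\eta(y)+\e|y-x|^2$ on $Z_x$. For small $\e$ we have $\eta(z)>t(x)/2$. If $z$ were in $G$, then $Z_x$ would contain a segment centered at $z$, contradicting maximality. So $z\in\partial G$, and the claim follows from \eqref{far}. Away from the boundary, argue in the same way with a ball centered at $x$ and the function $|y-x|^2$.

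{\bf 2}. Extend $w$ to $\tilde w\in W^{1,n}_{loc}(\R^n)$ with $\|D\tilde w\|_{L^n}\le C\mathcal M$. Let $r$ be small. Suppose that $|x-y|\le r$ and that $x,y$ are at distance at least $cr^{1+\gamma/2}$ from $\partial\Omega$. Put $\theta:=(1+\gamma/2)/(1+\gamma)<1$.

By Step 1, both $Z_x$ and $Z_y$ meet $\partial B_\rho(x)$ whenever $r<\rho<cr^\theta$. For a.e.\ such $\rho$, the Sobolev inequality on the sphere gives
\[
|w(x)-w(y)|^n\le C\rho\int_{\partial B_\rho(x)}|D\tilde w|^n .
\]
Dividing by $\rho$ and integrating, we obtain
\begin{equation}\label{log}
|w(x)-w(y)|\le C\mathcal M\big(\log\tfrac1r\big)^{-1/n}.
\end{equation}

{\bf 3}. Now let $x,y$ be arbitrary points of a boundary patch with $|x-y|\le r$. Put $r_j:=r^{(1+\gamma/2)^j}$ for $j\ge0$. Step 2 applies, with $r_j$ in place of $r$, to the pair $x+r_je_n$, $x+r_{j+1}e_n$, and to the corresponding pair for $y$. It also applies to the pair $x+re_n$, $y+re_n$. The resulting bounds form a geometric series, so \eqref{log} holds for $x$ and $y$.
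\end{proof}

\section{Optimality}\label{S.sharp}

In this section we prove Theorem \ref{T.sharp}. We write points of $\R^{k+1}$ as $\zeta=(\zeta_1,\zeta'')$ and put $\HH:=\{\zeta\ne0:\zeta_{k+1}\ge0\}$. The building block is a small cone that is flat on two opposite sides.

\begin{proposition}\label{P.block}
There is $M=M(k)$ with the following property. Let $L:\R^n\to\R^{k+1}$ be an affine map whose linear part $L_0$ has $e_1$ in its range. For $0<\e\le\e_0$ there is a smooth isometric immersion $U:L^{-1}(\HH)\to\R^{n+k}$ such that
\begin{itemize}
\item[(a)] $|D^2U(x)|\le C\e/|Lx|$;
\item[(b)] $U$ is affine on each of the two sets $\{x:\ Lx\in\HH,\ \pm(Lx)_1>2M|(Lx)''|\}$;
\item[(c)] the values of $DU$ on these two sets differ by at least $c\e$.
\end{itemize}
The constants $\e_0,C,c>0$ depend only on $L_0$.
\end{proposition}

We first solve the von K\'arm\'an system (see \cite{L}), which, unlike the isometry constraint, is invariant under affine changes of variables. The solution is obtained by inverting a product of curves, in the spirit of Ribaucour transformations \cite{DT}. We then pass to an exact isometry by the classical averaging correspondence between infinitesimal bendings and pairs of isometric surfaces; see \cite{Po}. Products of differentials below are symmetric.

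\begin{lemma}\label{L.vk}
There are maps $v:\R^{k+1}\to\R^k$ and $w:\R^{k+1}\to\R^{k+1}$, positively homogeneous of degree one and smooth away from $0$, such that
\begin{equation}\label{vk}
|dv|^2=4\,d\zeta\cdot dw
\end{equation}
on an open cone containing $\HH$. For some $M$, both maps are linear on each of the cones $\{\pm\zeta_1>M|\zeta''|\}$, and there $\partial_1v=\pm b$ with $b\ne0$.
\end{lemma}

\begin{proof}
{\bf 1}. Fix an even concave $f\in C^\infty(\R)$ with $f(0)=1$ and $f'=-1$ on $[\frac14,\infty)$. Put
\[
g(y):=\frac14\int_0^y(f')^2,\qquad \chi(y):=f(y)^2-4yg(y).
\]
Then $\chi$ is even, and $\chi-y\chi'=(f-yf')^2\ge1$ by concavity.

On $[\frac14,\infty)$ we have $f=f_0-y$ and $4g=y-g_0$, with $f_0\ge1$ and $0\le g_0\le\frac14$. So there $\chi=f_0^2-\kappa y$ with $\kappa=2f_0-g_0>0$. In particular $\chi$ vanishes at $y_*:=f_0^2/\kappa\ge\frac12$, and $f(y_*)^2=4y_*g(y_*)>0$.

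{\bf 2}. The function $R\mapsto R\sum_{j\le k}\chi(\zeta_j/R)$ has derivative at least $k$ on $(0,\infty)$. It tends to $-\kappa\sum_{j\le k}|\zeta_j|$ as $R\to0$. Hence the equation
\begin{equation}\label{Rdef}
\zeta_{k+1}=R\sum_{j\le k}\chi(\zeta_j/R)
\end{equation}
defines a smooth positive function $R(\zeta)$, homogeneous of degree one, on the open cone $\{\zeta_{k+1}>-\kappa\sum_{j\le k}|\zeta_j|\}$. This cone contains $\HH$.

With $y_j:=\zeta_j/R$, set
\[
v_j:=Rf(y_j),\qquad w_j:=Rg(y_j)\quad(j\le k),\qquad w_{k+1}:=R/4 .
\]
Since $(f')^2=4g'$, we find
\[
dv_j^2-4\,d\zeta_j\,dw_j=\chi(y_j)\,dR^2+R\chi'(y_j)\,dR\,dy_j=dR\;d\big(R\chi(y_j)\big).
\]
By \eqref{Rdef}, the sum over $j\le k$ equals $dR\,d\zeta_{k+1}=4\,d\zeta_{k+1}\,dw_{k+1}$. This is \eqref{vk}.

{\bf 3}. At $\zeta^\pm:=\pm(1,\dots,1,0)$ we have $y_j=\pm y_*$ for all $j$. The functions $f,g,\chi$ are affine near $\pm y_*$, so $R,v,w$ are linear on conical neighborhoods of $\zeta^\pm$. By homogeneity, the derivative of $v_j$ in the direction $\zeta^+$ equals $\pm f(y_*)/y_*\ne0$ there.

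Finally, apply to the first $k$ components of $\zeta$ and of $w$ an orthogonal map taking $\zeta^+$ to the positive first axis. Then multiply $v$ and $w$ by a cutoff that is homogeneous of degree zero and equals $1$ near $\HH$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P.block}]
For $y\in\R^n$ define
\[
\Theta(y):=y+\e^2L_0^Tw(Ly),\qquad \Xi(y):=\big(y-\e^2L_0^Tw(Ly),\ \e\,v(Ly)\big).
\]
Wherever \eqref{vk} holds at $\zeta=Ly$,
\[
|d\Theta|^2-|d\Xi|^2=\e^2\big(4\,d\zeta\cdot dw-|dv|^2\big)=0 .
\]
Since $w$ is Lipschitz, for small $\e$ the map $\Theta$ is a bi-Lipschitz homeomorphism of $\R^n$, with
\[
|D\Theta-I|\le C\e^2,\qquad |L\Theta(y)-Ly|\le C\e^2|Ly| .
\]
So if $L\Theta(y)\in\HH$, then $Ly$ lies in the open cone of Lemma \ref{L.vk}. Therefore $U:=\Xi\circ\Theta^{-1}$ is a smooth isometric immersion on $L^{-1}(\HH)$.

Property (a) follows from $|D^2v|+|D^2w|\le C/|\zeta|$. If $\Theta(y)$ lies in one of the sets in (b), then $\pm(Ly)_1>M|(Ly)''|$, which gives (b). On these sets the last $k$ rows of $DU$ equal $\e\,Dv\,L_0+O(\e^3)$. Since $e_1$ is in the range of $L_0$ and $b\ne0$, this gives (c).
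\end{proof}

\begin{proof}[Proof of Theorem \ref{T.sharp}]
{\bf 1}. For $i\ge1$ let $b_i:=-2^{-i}e_1\in\R^{n-1}$, and put
\[
\Phi(x):=x_n^2+\sum_{i\ge1}2^{-i}|x'-b_i|^{1+\gamma}-1,\qquad\Omega:=\{\Phi<0\}.
\]
This is a bounded convex $C^{1,\gamma}$ domain, and a ball if $\gamma=1$. Let $q_i$ be the boundary point with $q_i'=b_i$ and negative last coordinate, and put $\tau_i(x):=D\Phi(q_i)(q_i-x)$. Then $(x'-b_i,\tau_i)$ are affine coordinates on $\R^n$.

The function $\Phi-2^{-i}|x'-b_i|^{1+\gamma}$ is convex and agrees with $\Phi$ to first order at $q_i$. Hence
\begin{equation}\label{tip}
\tau_i(x)>2^{-i}|x'-b_i|^{1+\gamma}\qquad\text{in }\Omega .
\end{equation}

{\bf 2}. For $0\le s\le1$ define
\[
L_ix:=\big(M_i(x_1+2^{-i}),\,x_2,\dots,x_k,\ \tau_i(x)+s\big),
\]
so that $L_i(\Omega)\subset\HH$. Let $U_i$ be the corresponding map from Proposition \ref{P.block}. We fix $M_i$, independently of $s$, so large that $U_i$ is affine in $\Omega$ on each side of the slab $\{|x_1+2^{-i}|<2^{-i-2}\}$. These slabs are disjoint. Below, $C_i$ and $c_i$ do not depend on $s$ or $\e$.

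On $\{x\in\Omega:|L_ix|<\rho\}$, $k+1$ of the coordinates $(x'-b_i,\tau_i)$ are at most $C_i\rho$ in size. By \eqref{tip}, the other $n-k-1$ are at most $C_i\rho^{1/(1+\gamma)}$. So this set has measure at most $C_i\rho^d$, and it is empty for $\rho\le s$. By (a),
\begin{equation}\label{energy}
\|D^2U_i\|_{L^p(\Omega)}\le\begin{cases}C_i\,\e&\text{if }p<d,\\ C_i\,\e/\mu(s)&\text{if }p\ge d\text{ and $s>0$ is small.}\end{cases}
\end{equation}

For $\rho\ge s$, $\rho>0$, let $x^\pm$ be the points with $x'-b_i=\pm5M\rho\,e_1/M_i$ and $\tau_i=\rho$. They approach $q_i$ nontangentially as $\rho\to0$, so they lie in $\Omega$ for small $\rho$. They belong to the two sets in (b), and therefore
\begin{equation}\label{jump}
|x^+-x^-|\le C_i\rho,\qquad|DU_i(x^+)-DU_i(x^-)|\ge c_i\,\e .
\end{equation}

{\bf 3}. For (i), take $U_1$ with $s=0$ and let $\rho\to0$ in \eqref{jump}.

Any bounded $C^{1,1}$ domain is contained in a ball that touches it at a boundary point. After a similarity, this ball is $\Omega$ (with $\gamma=1$) and the point is $q_1$. The points $x^\pm$ lie in the given domain for small $\rho$, so the restriction of $U_1$ has the required properties.

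{\bf 4}. For (ii), take $\rho=s$ and let $\e$ be a small multiple of $\mu(s)$. By \eqref{energy}, the multiple can be chosen, depending only on $i$, so that $\|D^2U_i\|_{L^p}\le2^{-i}$. Since $\omega=o(\mu)$, we can then choose $s$ so small that $x^\pm$ lie in the $i$-th slab and, by \eqref{jump},
\[
|DU_i(x^+)-DU_i(x^-)|\ge i\,\omega(|x^+-x^-|).
\]

Put $V_1:=U_1$. Inductively, $V_{i-1}$ and $U_i$ are both affine isometries on the part of $\Omega$ between slabs $i-1$ and $i$. So they agree there after $U_i$ is composed with a rigid motion. Let $V_i$ equal $V_{i-1}$ to the left of slab $i$, and this composition to the right of slab $i-1$.

The $V_i$ are isometric immersions, bounded in $W^{2,p}(\Omega)$. A subsequence converges weakly, with a.e.\ convergence of the gradients, to an isometric immersion $U\in W^{2,p}(\Omega;\R^{n+k})$. On slab $i$, the map $U$ equals $U_i$ up to a rigid motion. This proves (ii).
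\end{proof}

\begin{remark}\label{R.int}
The same construction shows that the interior modulus $r^{1-k/p}$ in Proposition \ref{P.leaf} is optimal. Replace the last component of $L_i$ by the constant $s>0$, and take $x^\pm=(b_i,0)\pm5Ms\,e_1/M_i$. The set $\{x\in\Omega:|L_ix|<\rho\}$ now has measure at most $C_i\rho^k$, so Step 4 applies with $\mu(r)=r^{1-k/p}$. The pairs $x^\pm$ accumulate at the interior point $0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{C} K.J. Ciosmak, \textit{Leaves decompositions in Euclidean spaces and optimal transport of vector measures}, arXiv:1905.02182.

\bibitem{DT} M. Dajczer and R. Tojeiro, \textit{An extension of the classical Ribaucour transformation}, Proc. London Math. Soc. {\bf 85} (2002), 211--232.

\bibitem{HN} P. Hartman and L. Nirenberg, \textit{On spherical image maps whose Jacobians do not change sign}, Amer. J. Math. {\bf 81} (1959), 901--920.

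\bibitem{JP} R.L. Jerrard and M.R. Pakzad, \textit{Sobolev spaces of isometric immersions of arbitrary dimension and co-dimension}, Ann. Mat. Pura Appl. {\bf 196} (2017), 687--716; arXiv:1405.4765.

\bibitem{L} M. Lewicka, \textit{The Monge--Amp\`ere system: convex integration in arbitrary dimension and codimension}, arXiv:2210.04363.

\bibitem{LPS} S. Li, M.R. Pakzad and A. Schikorra, \textit{Fractional Sobolev isometric immersions of planar domains}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) {\bf 25} (2024), 765--809.

\bibitem{LP} Z. Liu and M.R. Pakzad, \textit{Rigidity and regularity of codimension-one Sobolev isometric immersions}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) {\bf 14} (2015), 767--817.

\bibitem{MP} S. M\"uller and M.R. Pakzad, \textit{Regularity properties of isometric immersions}, Math. Z. {\bf 251} (2005), 313--331.

\bibitem{P} M.R. Pakzad, \textit{On the Sobolev space of isometric immersions}, J. Differential Geom. {\bf 66} (2004), 47--69.

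\bibitem{Po} A.V. Pogorelov, \textit{Extrinsic geometry of convex surfaces}, Transl. Math. Monographs 35, Amer. Math. Soc., 1973.

\bibitem{S} E.M. Stein, \textit{Singular integrals and differentiability properties of functions}, Princeton Univ. Press, 1970.

\end{thebibliography}
\end{document}
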